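# UNDECIDABILITY OF THE SEPARATION OF SEMIALGEBRAIC SETS BY TWO POLYNOMIALS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Separation of two semialgebraic sets by one polynomial is known to be decidable. We prove that separation by two polynomials is undecidable, already for open sets in a fixed dimension. The obstruction is homotopical: the parities of the dominant monomials of a separating pair contract a prescribed loop in a finite complex. We deduce that no algorithm computes the least number of basic open sets whose union is a given open semialgebraic set, or the symbol length in the mod 2 Galois cohomology of real rational function fields. We also show that the positive primitive theory of the space of orderings of $\mathbb R(x,y,z)$, with parameters, is undecidable.

## INTRODUCTION

Suppose that two disjoint semialgebraic sets $A,B\subset\mathbb R^n$ cannot be separated by a polynomial. Can one tell whether two polynomials will do, say whether there are $f,g$ which are both positive on $A$, while at each point of $B$ one of them is negative?

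For one polynomial, Acquistapace, Andradas and Broglia gave a decision procedure [AcAnBg]. We prove that for two there is none, whether the separation is required everywhere or only generically.

Their theorem is part of an effort to make effective Bröcker's theory of short descriptions of semialgebraic sets [Br], [AnBrRz]. One can also decide whether a set is basic and how many inequalities it needs [AcBgVe], and compute the shortest generic presentation of a function as a sum of signs [Bo]. These procedures rest on reductions to finite spaces of orderings. Marshall asked whether every positive primitive formula admits such a reduction [Mr2], and Gładki and Marshall showed that this fails over $\mathbb R(x,y)$ [GlMr]. That does not exclude a procedure of another kind, either for these formulas or for Bröcker's invariant $t(S)$, the least number of basic open sets with union $S$. We exclude both.

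A small example shows what changes with two polynomials. Inside the region of $\mathbb R^6$ given by $\tau>2$, $1<t<\tau^3$ and $1<|x_i|,|y_i|<\tau$, take
$$A=\{t<\tau,\ x_1,y_1>0\}\cup\{x_1,y_1,x_2,y_2>0\}\cup\{t>\tau^2,\ x_2,y_2>0\},$$
$$B=\{x_1<0\text{ or }y_1<0\}\cap\{x_2<0\text{ or }y_2<0\}.$$
The pair $(x_1,y_1)$ works for $t<\tau^2$, and the pair $(x_2,y_2)$ works for $t>\tau$. Yet no pair works throughout. As $\tau\to\infty$, the parities of the dominant monomials of $f$ and $g$ must span the plane $\langle x_1,y_1\rangle$ or the plane $\langle x_2,y_2\rangle$ of $\mathbb F_2^4$. When $\log t/\log\tau$ crosses a value at which the dominant monomials change, the old and the new plane share a line. So one cannot pass from the first plane to the second.

Here the local solutions form a disconnected space. We will arrange for them to form a space with any prescribed finitely presented fundamental group. The argument then has two halves:

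I: A contraction of a loop yields separating polynomials.

II: Separating polynomials, of whatever degree, yield a contraction.

Section 1 introduces the orderings we use and a rational partition of unity, in the spirit of Viro's patchworking [Vi]. Section 2 contains the topological part of both halves. The use of the word problem to obstruct extensions to a disc is classical, cf. [ČKMVW]. In Section 3 we encode a complex by sign conditions, in a way reminiscent of Lovász's neighbourhood complex [Lo], and prove the main result (Theorem 3.2).

In Section 4 we deduce that $t(S)$ is not computable (Theorem 4.2). Section 5 does the same for the symbol length (Theorem 5.2), using the substitution method familiar from tensor rank, cf. [Hå]. Finally, Section 6 shows that for general sign conditions three variables are enough (Theorem 6.1).

## 1. Notations and Preliminaries

Sets given as input are defined by polynomials with rational coefficients. The polynomials we look for may have arbitrary real coefficients.

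A *basic open* set has the form $\{P_1>0,\dots,P_s>0\}$, with no bound on $s$. A *basic closed* set is defined in the same way with $\ge$. A property holds *generically* if it holds outside a proper algebraic subset.

Let $L=\mathbb R(z_1,\dots,z_n)$ and let $\Sigma_L$ be its space of orderings. A semialgebraic set $S\subset\mathbb R^n$ determines the set $\widetilde S\subset\Sigma_L$ defined by the same formula. Then $S$ is generically contained in $T$ if and only if $\widetilde S\subset\widetilde T$, see [BCR, §7.6].

**Definition 1.1.** *The sets $A$ and $B$ are* separable by $k$ polynomials *if there are $f_1,\dots,f_k$ such that no point of $A$ has the same vector of signs as a point of $B$.*

**Construction 1.2** *a)* Let $w\in\mathbb R^n$ have $\mathbb Q$-linearly independent coordinates, and choose a sign for each variable. Along the curve $z_i=\pm e^{\lambda w_i}$, $\lambda\to+\infty$, a nonzero polynomial eventually has the sign of its term $cz^m$ with $\langle m,w\rangle$ maximal. This defines a *monomial ordering of weight $w$*. It belongs to $\widetilde S$ exactly when the curve eventually lies in $S$.

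*b)* Let $\zeta=(\zeta_1,\dots,\zeta_e)$ be new variables. For a nonzero $P\in\mathbb R[z,\zeta]$, let $P^0(z)\zeta^\mu$ be its lexicographically first term in $\zeta$. Given $\sigma\in\Sigma_L$ and $\eta\in\mathbb F_2^e$, we obtain an ordering $(\sigma,\eta)$ of $L(\zeta)$ by giving $P$ the sign of $(-1)^{\langle\mu,\eta\rangle}P^0$ at $\sigma$.

The *fibre* over $\sigma$ of a semialgebraic set $S\subset\mathbb R^{n+e}$ is $\{\eta\mid(\sigma,\eta)\in\widetilde S\}$. Suppose that $S$ is basic open, with a fixed description by nonzero polynomials. Let $H(S)\subset\mathbb F_2^e$ be the common kernel of their exponents $\mu$. Then every fibre of $S$ is empty or a coset of $H(S)$. □

Three variables $\tau,t_1,t_2$ will play a special role. When $|\tau|>2$ and $t_1t_2\ne0$, we call
$$\pi=\Big(\frac{\log|t_1|}{\log|\tau|},\ \frac{\log|t_2|}{\log|\tau|}\Big)\in\mathbb R^2$$
the *position* of the point.

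**Lemma 1.3.** *Let $(O_u)$ be a finite open covering of a compact set $Q\subset\mathbb R^2$, and let $\kappa>0$. There are $\psi_u\in\mathbb Q(\tau,t_1,t_2)$, quotients of sums of even monomials, such that $\sum_u\psi_u=1$ and*
$$0\le\psi_u\le|\tau|^{-\kappa}\quad\text{whenever }\pi\in Q\setminus O_u .$$

*Proof.* Choose $\delta>0$ and a finite set $\Lambda\subset\mathbb Q^2$ such that the discs of radius $\delta$ centred in $\Lambda$ cover $Q$, and the disc of radius $2\delta$ around each $q\in\Lambda$ meets $Q$ inside some $O_{u(q)}$. For a sufficiently divisible integer $M>0$,
$$\mu_q=\tau^{-M|q|^2}\,t_1^{2Mq_1}\,t_2^{2Mq_2}=|\tau|^{M(|\pi|^2-|\pi-q|^2)}$$
is an even Laurent monomial. Put $\psi_u=\sum_{u(q)=u}\mu_q\big/\sum_q\mu_q$. If $\pi\in Q\setminus O_u$, then $\psi_u\le\#\Lambda\cdot|\tau|^{-3M\delta^2}$. Since $|\tau|>2$, this is at most $|\tau|^{-\kappa}$ for large $M$. □

## 2. Loops and chambers

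By the Novikov–Boone theorem there is a finitely presented group with unsolvable word problem [Ro, Chapter 12]. Fix a finite connected simplicial complex $K$ having it as fundamental group, linearly embedded in a Euclidean space. For some $\varepsilon>0$ there is a retraction $R$ of the $\varepsilon$-neighbourhood of $K$ onto $K$. After subdividing, we assume that all edges of $K$ are shorter than $\varepsilon/25$.

Let $V$ be the set of vertices and $o\in V$ a base point. We write $u\sim v$ if $u$ and $v$ are equal or joined by an edge. Distances and diameters in $V$ are counted in edges.

A *loop* is a sequence $\gamma=(u_0,\dots,u_r)$ with $r\ge3$, $u_{i-1}\sim u_i$ and $u_0=u_1=u_{r-1}=u_r=o$. We also view it as a piecewise linear map $[0,r]\to K$. Words in the generators are effectively converted into loops, so *no algorithm decides whether a loop is contractible*.

**Construction 2.1** Given $\gamma$, let $Q=[0,r]\times[0,3]$. Its *cells* are the $3r$ open unit squares of the integer grid. To each cell $c$ we attach a set $V_c\subset V$:

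- $V_c=\{u_{i-1},u_i\}$ if $c=(i-1,i)\times(0,1)$;
- $V_c=V$ if $c=(i-1,i)\times(1,2)$ with $1<i<r$;
- $V_c=\{o\}$ for the remaining cells. □

**Proposition 2.2.** *Assume that $\gamma$ is contractible, and let $\kappa>0$. There are functions $\psi_u$, $u\in V$, which are quotients of sums of even monomials and have sum $1$, with the following property. For each point $p$ of a cell $c$ there is a simplex $\Delta(p)\subset V_c$ of $K$ such that $\psi_u\le|\tau|^{-\kappa}$ at position $p$ for all $u\notin\Delta(p)$.*

*Proof.* Define a continuous map $\varphi:Q\to K$ as follows. On the bottom row, $\varphi(p_1,p_2)=\gamma(p_1)$. On $[1,r-1]\times[1,2]$, it is a contraction of $\gamma$ with fixed end points. Elsewhere it equals $o$. Let $\Delta(p)$ be the smallest simplex containing $\varphi(p)$. Apply Lemma 1.3 to the open sets $O_u=\{p\mid u\in\Delta(p)\}$. □

**Proposition 2.3.** *Let $Q$ be covered by finitely many closed sets $C$, each labelled by a nonempty set $V(C)\subset V$. Put $N(p)=\bigcup_{C\ni p}V(C)$. Assume that*

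*a) $N(p)$ has diameter at most $24$ for every $p\in Q$;*

*b) $N(p)$ meets $V_c$ whenever $p\in\overline c$.*

*Then $\gamma$ is contractible.*

*Proof.* By compactness we can enlarge the sets $C$ to open sets without changing the nerve of the covering. Take a subordinate partition of unity $(\chi_C)$, choose $u_C\in V(C)$, and put $\Phi=\sum\chi_Cu_C$, a map into the ambient Euclidean space.

The sets $C$ whose enlargements contain a given $p$ have a common point. Hence, by *a)*, $\Phi(p)$ is at Euclidean distance less than $24\varepsilon/25$ from each vertex of $N(p)$. In particular $R\circ\Phi:Q\to K$ is defined.

Let $\widehat\gamma:\partial Q\to K$ be $\gamma$ on the bottom side and $o$ on the other sides. If $p\in\partial Q\cap\overline c$, then $V_c$ spans a vertex or an edge containing $\widehat\gamma(p)$. By *b)* we get $|\Phi(p)-\widehat\gamma(p)|<\varepsilon$. Composing the straight line homotopy with $R$ shows that $\widehat\gamma$ is homotopic to $R\circ\Phi|_{\partial Q}$, which is contractible. □

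The coverings will come from Newton polytopes. Consider $n=3+N$ variables, the first three being $\tau,t_1,t_2$. Fix $\omega\in(0,1)^N$ such that $1,\omega_1,\dots,\omega_N$ are $\mathbb Q$-linearly independent, and put
$$w(p)=(1,p_1,p_2,\omega),\qquad p\in Q .$$
We call $p$ *generic* if the coordinates of $w(p)$ are $\mathbb Q$-linearly independent. Generic points are dense.

Let $\mathfrak F$ be a finite family of nonzero polynomials. Consider the lines on which two monomials of one member of $\mathfrak F$ have equal weight for $w(p)$. They cut $Q$ into finitely many closed convex polygons, the *chambers* of $\mathfrak F$. On the interior of a chamber $C$, each $P\in\mathfrak F$ has a single dominant exponent $m(P,C)\in\mathbb Z^n$.

**Lemma 2.4.** *a) For each $p\in Q$, the differences $m(P,C)-m(P,C')$, with $P\in\mathfrak F$ and $p\in C\cap C'$, generate a group of rank at most $2$.*

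*b) If $C$ and $C'$ share an edge, the differences $m(P,C)-m(P,C')$, with $P\in\mathfrak F$, generate a group of rank at most $1$.*

*c) Any two chambers containing $p$ are joined by a chain of chambers containing $p$ in which consecutive ones share an edge.*

*Proof.* By continuity, the differences in *a)* lie in the group $\{m\in\mathbb Z^n\mid\langle m,w(p)\rangle=0\}$. By the choice of $\omega$, the projection onto the exponents of $t_1,t_2$ is injective on this group. In *b)* the projections are, in addition, orthogonal to the common edge. For *c)*, turn around $p$ inside the convex set $Q$. □

## 3. Separation by two polynomials

Take two variables $x_u,y_u$ for each $u\in V$. Thus $N=2\,\#V$, and $n=3+N$ does not depend on $\gamma$. For a cell $c$ put
$$\Omega_c=\{\tau>2,\ t_1,t_2>0,\ \pi\in c,\ 1<|x_u|,|y_u|<\tau\text{ for all }u\}.$$
The condition $\pi\in c$ has the form $\tau^{i-1}<t_1<\tau^i$, $\tau^{j-1}<t_2<\tau^j$, so these sets are semialgebraic. Let $\Omega=\bigcup_c\Omega_c$, and define
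$$A=\bigcup_c\ \{z\in\Omega_c\mid x_u>0\text{ and }y_u>0\text{ for all }u\in V_c\},$$
$$B=\{z\in\Omega\mid x_u<0\text{ or }y_v<0\text{ whenever }u\sim v\}.$$
These sets are open, nonempty and computable from $\gamma$. They are disjoint because $u\sim u$. We will also use the set
$$U^-=\{\tau<0,\ t_1,t_2>0,\ x_u,y_u<0\text{ for all }u\},$$
which is disjoint from $\Omega$.

**Proposition 3.1.** *The following are equivalent:*

*a) $\gamma$ is contractible.*

*b) There are $f,g\in\mathbb Q[z]$, both negative on $U^-$, with $A\subset\{f>0,g>0\}$ and $B\subset\{f<0\}\cup\{g<0\}$.*

*c) $A$ and $B$ are generically separable by two polynomials.*

*d) There are basic open sets $S_1,S_2$, generically disjoint from $A$, whose union generically contains $B$.*

*Proof.* Assume *a)*. Choose $\kappa$ with $\#V\cdot2^{1-\kappa}<1/2$, take the $\psi_u$ of Proposition 2.2, and put
$$f=\sum_u\psi_ux_u,\qquad g=\sum_u\psi_uy_u .$$
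Both are negative on $U^-$. At a point of $\Omega_c$ with position $p$ we have
$$\sum_{u\notin\Delta(p)}\psi_u|x_u|<\frac12<\sum_{u\in\Delta(p)}\psi_u|x_u| .$$
So if the $x_u$ with $u\in\Delta(p)$ have a common sign, then $f$ has that sign. The same holds for $g$ and the $y_u$.

On $A$ this gives $f,g>0$, because $\Delta(p)\subset V_c$. On $B$, either all the $x_u$ with $u\in\Delta(p)$ are negative, or one of them is positive and then all the $y_v$ with $v\in\Delta(p)$ are negative. Hence $f<0$ or $g<0$. Clearing the denominator, which is a sum of even monomials, we obtain *b)*.

Clearly *b)* implies *c)*. Assume *c)*, with polynomials $f_1,f_2$ which we may take nonzero. The sign vectors occurring on $\widetilde B$ form a subset of $\{\pm1\}^2$, which is a union of two sets with at most two elements each. The preimage of such a set is basic open, being defined by the signs of some of $f_1,f_2,f_1f_2$. This gives *d)*.

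It remains to show that *d)* implies *a)*. Write $S_j=\{P>0\text{ for all }P\in\mathfrak F_j\}$, with all $P$ nonzero, and consider the chambers of $\mathfrak F=\mathfrak F_1\cup\mathfrak F_2$. Let $\overline m(P,C)\in\mathbb F_2^N$ be the vector of exponents of the $x_u,y_u$ in $m(P,C)$, reduced modulo $2$. Put
$$E_j(C)=\langle\,\overline m(P,C)\mid P\in\mathfrak F_j\,\rangle,\qquad E(C)=E_1(C)+E_2(C).$$
The *support* of a vector of $\mathbb F_2^N$ is the set of $u\in V$ for which its coordinate at $x_u$ or at $y_u$ is nonzero. Let $V(C)$ be the union of the supports of the elements of $E(C)$.

**Claim:** *We have $\dim E(C)\ge2$, the set $V(C)$ has diameter at most $6$, and $V(C)$ meets $V_c$ whenever the interior of $C$ meets the cell $c$.*

Take a generic $p$ lying in the interior of $C$ and in $c$. For $s\in\mathbb F_2^N$, let $\sigma_s$ be the monomial ordering of weight $w(p)$ in which $\tau,t_1,t_2$ are positive, and a variable $a\in\{x_u,y_u\}$ is positive exactly when $s_a=1$. For $P\in\mathfrak F$ there is an affine function $\alpha_P:\mathbb F_2^N\to\mathbb F_2$, with linear part $\overline m(P,C)$, such that
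$$P>0\text{ at }\sigma_s\iff\alpha_P(s)=0 .$$

Let $\alpha$ be in the span of the $\alpha_P$ with $P\in\mathfrak F_1$, and $\beta$ in the span of those with $P\in\mathfrak F_2$. Let $\ell\in E_1(C)$ and $\ell'\in E_2(C)$ be their linear parts. Since $\widetilde B\subset\widetilde S_1\cup\widetilde S_2$, the product $\alpha\beta$ vanishes at every $s$ with $\sigma_s\in\widetilde B$. These $s$ include $0$, the unit vectors $e_a$, and all sums $e_a+e_b$ except those with $\{a,b\}=\{x_u,y_v\}$, $u\sim v$. Adding the values of $\alpha\beta$ at $0,e_a,e_b,e_a+e_b$, we get
$$\ell_a\ell'_b+\ell_b\ell'_a=0\quad\text{unless }\{a,b\}=\{x_u,y_v\}\text{ with }u\sim v.\tag{$*$}$$

Suppose that $\ell$ and $\ell'$ are linearly independent. Then the pairs $(\ell_a,\ell'_a)$ take at least two different nonzero values. By $(*)$, variables with different nonzero pairs belong to vertices at distance at most $1$. Hence *the union of the supports of $\ell$ and $\ell'$ has diameter at most $2$*.

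Let $\mathbf 1=(1,\dots,1)$. Since $\sigma_{\mathbf 1}\in\widetilde A$, it lies in neither $\widetilde S_j$. So we can choose $\alpha_0,\beta_0$ as above with $\alpha_0(\mathbf 1)=\beta_0(\mathbf 1)=1$. Their linear parts $\ell_0,\ell_0'$ are independent. Otherwise either $\alpha_0=\beta_0$ or one of them is the constant $1$. Then $\alpha_0\beta_0$ would be an affine function vanishing at $0$ and at all the $e_a$, but not at $\mathbf 1$, which is impossible. Thus $\dim E(C)\ge2$.

A nonzero element of $E_1(C)$ is either equal to $\ell_0'$ or independent of it. So its support lies within distance $2$ of any vertex in the support of $\ell_0'$. The same holds for $E_2(C)$ and $\ell_0$. It follows that $V(C)$ has diameter at most $6$.

Finally, let $s$ have coordinates $1$ exactly at the $x_u,y_u$ with $u\in V_c$. Then $\sigma_s\in\widetilde A$ and $\sigma_0\in\widetilde B$. Therefore some $P\in\mathfrak F$ has different signs at these two orderings, and the support of $\overline m(P,C)$ meets $V_c$. The Claim is proved.

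We now check the hypotheses of Proposition 2.3. Each $p\in\overline c$ lies in a chamber whose interior meets $c$, so hypothesis *b)* follows from the Claim.

For hypothesis *a)*, fix $p$. Form the graph whose nodes are the chambers containing $p$, two of them being joined when their labels meet. If $C$ and $C'$ share an edge, Lemma 2.4 *b)* gives
$$\dim\big(E(C)+E(C')\big)\le\dim E(C)+1 .$$
Since $\dim E(C')\ge2$, we get $E(C)\cap E(C')\ne0$, so the labels meet. By Lemma 2.4 *c)* the graph is connected.

For any three of its nodes, Lemma 2.4 *a)* gives
$$\dim\big(E(C)+E(C')+E(C'')\big)\le\dim E(C)+2 .$$
If their labels were pairwise disjoint, this sum would be direct, of dimension at least $\dim E(C)+4$. So no three labels are pairwise disjoint. A shortest path in the graph therefore has at most four nodes, since otherwise its first, third and fifth nodes would form such a triple.

Hence $N(p)$ has diameter at most $4\cdot6=24$, and $\gamma$ is contractible. □

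Since contractibility of loops is undecidable, we have proved:

**Theorem 3.2.** (Undecidability of separation) *There is an integer $n$ such that none of the following questions about disjoint open semialgebraic sets $A,B\subset\mathbb R^n$ is decidable, either as stated or in its generic version:*

*1) Are there polynomials $f,g$ with $A\subset\{f>0,g>0\}$ and $B\subset\{f<0\}\cup\{g<0\}$?*

*2) Are $A$ and $B$ separable by two polynomials?*

*3) Is $B$ contained in a union of two basic open sets disjoint from $A$?* □

**Remark 3.3** For each bound on the degrees of $f$ and $g$, question *1)* is decidable by Tarski's theorem. So the least degree of a separating pair, when one exists, is not bounded by any computable function of the input. □

## 4. Unions of basic sets

In a separation problem the points outside $A\cup B$ are unconstrained, while a description of a set must account for every point. We deal with the remaining points by means of additional basic sets, and use new variables to keep these sets from covering any part of $B$.

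**Construction 4.1** The set $\Omega$ is basic open. Fix a row of $Q$ and the signs of all the $x_u,y_u$. The part of $\Omega$ with these signs lying over any chosen cells of that row is also basic open. Indeed, the cells can be selected by a single inequality
$$\pm\prod_{i=0}^r(t_1-\tau^i)^{\nu_i}>0,\qquad \nu_i\in\{1,2\}.$$
Hence $\Omega\setminus(A\cup B)$ is a disjoint union of $l=3\cdot2^N$ basic open sets. Replace the empty ones by disjoint open balls in $U^-$. We obtain pairwise disjoint nonempty basic open sets $D_1,\dots,D_l$, which avoid $A\cup B$ and cover the rest of $\Omega$. The number $l$ does not depend on $\gamma$. □

**Theorem 4.2.** *There are integers $n'$ and $k$ such that no algorithm decides whether an open semialgebraic subset of $\mathbb R^{n'}$ is a union of $k$ basic open sets. In particular $t(S)$ is not computable. The same holds generically, and for closed sets and unions of basic closed sets.*

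*Proof.* Put $k=l+2$ and choose $q$ with $2^q>k$. Take $e=lq$ new variables $\zeta$, in $l$ blocks of size $q$. Let $Z_0\subset\mathbb R^e$ be the positive orthant. For $1\le i\le l$, let $Z_i$ be the set where the variables of the $i$-th block are nonzero and all the others are positive. Its sign vectors form a subgroup $H_i\subset\mathbb F_2^e$ of order $2^q$, and $H_i\cap H_j=0$ for $i\ne j$. Define
$$S=(B\times Z_0)\cup\bigcup_{i=1}^l(D_i\times Z_i)\subset\mathbb R^{n+e}.$$

Suppose that $\gamma$ is contractible, and take $f,g$ from Proposition 3.1 *b)*. Since $Z_0\subset Z_i$, the set $S$ is exactly the union of the $k$ basic open sets
$$(\Omega\cap\{f<0\})\times Z_0,\qquad(\Omega\cap\{g<0\})\times Z_0,\qquad D_i\times Z_i\quad(1\le i\le l).$$

Conversely, suppose that $S$ is generically the union of basic open sets $S_1,\dots,S_k$. We use the fibres of Construction 1.2 *b)*. Over an ordering of $\widetilde D_i$ the fibre of $S$ is $H_i$, which has more than $k$ elements. So the fibre of some $S_j$ contains two of them, and then $0\ne H(S_j)\subset H_i$. Different $i$ give different $j$. Consequently at most two of the $S_j$ have $H(S_j)=0$.

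Over an ordering of $\widetilde B$ the fibre of $S$ is $\{0\}$, so only those $S_j$ can cover it. Over an ordering of $\widetilde A$ the fibre is empty. For each $S_j$ with $H(S_j)=0$, replace its defining polynomials $P$ by $P^0$. The resulting basic set of $\mathbb R^n$ contains $\sigma$ exactly when $(\sigma,0)\in\widetilde S_j$. These at most two sets satisfy Proposition 3.1 *d)*, so $\gamma$ is contractible.

For closed sets, let $\Pi$ be the product of all the polynomials used to define $\Omega$, $B$, the $D_i$ and the $Z_i$. Then $S'=S\cup\{\Pi=0\}$ is closed and generically equal to $S$. If it is a union of $k$ basic closed sets, then $S$ is generically a union of $k$ basic open sets, so $\gamma$ is contractible.

If $\gamma$ is contractible, replace each inequality $P>0$ in the $k$ sets displayed above by $\Pi^2P\ge0$. Since $f$ and $g$ are strictly positive on $A$, the union of the resulting basic closed sets is $S'$. □

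## 5. Sums of symbols

For $h\ne0$ in a real field, write $(h)$ for the $\mathbb F_2$-valued function on orderings which equals $1$ exactly where $h<0$. Thus $(hh')=(h)+(h')$ and $(-1)=1$. We write $[S]$ for the characteristic function of $\widetilde S$. A *symbol* is a product of functions $(h)$, that is, the characteristic function of a basic set.

Let $L'$ be a real function field of transcendence degree $d$ over $\mathbb R$, and let $m>d$. We use two known facts. First, the map
$$(h_1,\dots,h_m)\longmapsto(h_1)\cdots(h_m)$$
identifies $H^m(L',\mathbb Z/2)$ with the group of continuous functions $\Sigma_{L'}\to\mathbb F_2$, see [CTPa]. Second, every basic subset of $\Sigma_{L'}$ is defined by $m$ inequalities, see [Br]. So the least number of symbols needed to write a class is the same on both sides.

We shall restrict functions to the orderings $\Sigma_L\times\mathbb F_2^e$ of Construction 1.2 *b)*. There every symbol is a product of factors $(h\zeta^\mu)$, with $h\in L^*$ and $\mu\in\{0,1\}^e$. We call such an $h\zeta^\mu$ a *monomial*. Substituting for one variable a monomial in the others amounts to a further restriction, and takes symbols to symbols.

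**Lemma 5.1.** *Suppose that a sum of $k$ symbols on $\Sigma_L\times\mathbb F_2^e$ depends on the sign of $\zeta_1$. Then some substitution for $\zeta_1$ turns it into a sum of $k-1$ symbols.*

*Proof.* One of the symbols has a factor $(\zeta_1h)$, where $h$ is a monomial in the other variables. The substitution $\zeta_1=h$ annihilates it. □

**Theorem 5.2.** *There are integers $d,m,k$ such that no algorithm decides whether a class in $H^m(\mathbb R(z_1,\dots,z_d),\mathbb Z/2)$, given as a sum of symbols with entries in $\mathbb Q[z]$, is a sum of $k$ symbols.*

*Proof.* Keep $D_1,\dots,D_l$ from Construction 4.1 and put $D_0=\Omega$. Choose pairwise disjoint open balls $W_0,\dots,W_l$ in $U^-$, disjoint from all the $D_j$, such that the polynomials defining $D_i$ have no zero on $\overline W_i$.

The set $G_i=D_i\cup W_i$ is basic open. Indeed, if $W_i=\{\beta>0\}$ with $\beta$ quadratic, replace each defining polynomial $P$ of $D_i$ which is negative on $W_i$ by $-\beta P$.

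Take new variables $a_i,b_i,a_i',b_i'$ for $0\le i\le l$, and put
$$\Gamma_i=(a_i)(b_i)[D_i]+\big((a_i')(a_i)+(b_i')(b_i)\big)[G_i],\qquad \theta=[A]+\sum_{i=0}^l\Gamma_i .$$
Let $d=n+4(l+1)$, $m=d+1$ and $k=3(l+1)$. Splitting $A$ as in Construction 4.1 writes $\theta$ explicitly as a sum of symbols with at most $m$ factors, which we pad with factors $(-1)$. We show that $\theta$ is a sum of $k$ symbols if and only if $\gamma$ is contractible.

Suppose that $\gamma$ is contractible. Let $f,g$ be the negatives of the polynomials of Proposition 3.1 *b)*. Then $(f)$ and $(g)$ vanish on $U^-$, and $(f)(g)=[A]$ on $A\cup B$. Therefore $(f)(g)\sum_{i=0}^l[D_i]=[A]$, and
$$\Gamma_i+(f)(g)[D_i]=(a_if)(b_ig)[D_i]+(a_i'g)(a_i)[G_i]+(b_i'f)(b_i)[G_i].$$
Adding over $i$ expresses $\theta$ as a sum of $k$ symbols.

Conversely, suppose that $\theta$ is a sum of $k$ symbols. We restrict to the orderings of Construction 1.2 *b)* and eliminate variables.

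First we eliminate the primed variables. The function $\theta$ is affine in the $(a_i'),(b_i')$, and its coefficients $(a_i)[G_i]$, $(b_i)[G_i]$ are linearly independent. Substituting a monomial for one primed variable adds its coefficient to some of the other coefficients, so these remain independent. We can thus apply Lemma 5.1 to each primed variable in turn. At the end all of them have been replaced by monomials in the unprimed variables, and the result is a sum of $l+1$ symbols.

Next we eliminate $a_i,b_i$ for $i=l,\dots,1$. The sets $G_1,\dots,G_l$ are pairwise disjoint, so at this stage only $\Gamma_0$ and $\Gamma_i$ contribute over $G_i$. Expand them as multilinear polynomials in the remaining $(a_j),(b_j)$. Every term of $\Gamma_0$ contains $(a_0)$ or $(b_0)$. In $\Gamma_i$ the coefficient of $(a_i)(b_i)$ is $[D_i]+\epsilon_i[G_i]$ for some $\epsilon_i\in\mathbb F_2$. This is $[D_i]$ or $[W_i]$, so it is nonzero. Hence the function depends on $a_i$. We apply Lemma 5.1 to $a_i$ and then put $b_i=1$.

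We are left with a single symbol $\theta'$ in $a_0,b_0$. Write $X=(a_0)$ and $Y=(b_0)$. Over $A\cup B\cup W_0$ we have
$$\theta'=[A]+([\Omega]+\epsilon)XY+(g)X+(f)Y$$
for some $\epsilon\in\mathbb F_2$ and $f,g\in L^*$. The fibres of $\{\theta'=1\}$ are empty or cosets of one subgroup $H\subset\mathbb F_2^2$, and the coefficient of $XY$ is the parity of the size of the fibre.

This coefficient is $1$ either over $A\cup B$ or over $W_0$. Hence $H=0$, and every fibre has at most one point. Over $A$ the fibre contains $X=Y=0$. It follows that $\epsilon=0$, and that the fibres over $A\cup B$ have exactly one point. There
$$\theta'=\big(X+(f)\big)\big(Y+(g)\big)+[A]+(f)(g),$$
and a fibre would have three points if $[A]\ne(f)(g)$. So $[A]=(f)(g)$ on $A\cup B$. After clearing denominators by squares, $f$ and $g$ separate $A$ and $B$ generically. By Proposition 3.1, $\gamma$ is contractible. □

## 6. Sign conditions in three variables

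The dimension $n$ of Section 3 is large. If more unknown functions are allowed, the variables $\tau,t_1,t_2$ alone suffice.

A *positive primitive* formula over a space of orderings asserts the existence of functions satisfying finitely many conditions "$h>0$ wherever $h'>0$". Here $h$ and $h'$ are signed products of unknowns and parameters, see [Mr2].

The condition that $h_1,\dots,h_s$ are never all negative is of this kind. It says that $\langle1,-h_1\rangle\otimes\dots\otimes\langle1,-h_s\rangle$ is isotropic in the reduced sense, which is positive primitive by the inductive description of value sets [Mr1, Chapter 2]. So any prescription of the allowed sign vectors of the parameters and unknowns gives a positive primitive formula.

**Theorem 6.1.** *There is a positive primitive formula $\Phi$ such that no algorithm decides, for nonzero parameters in $\mathbb Q[z_0,z_1,z_2]$, whether $\Phi$ holds in the space of orderings of $\mathbb R(z_0,z_1,z_2)$.*

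*Proof.* Write $(z_0,z_1,z_2)=(\tau,t_1,t_2)$, so that now $N=0$. Given $\gamma$, put
$$T_c=\{\tau<-2,\ t_1,t_2<0,\ \pi\in c\},\qquad T=\bigcup_cT_c,\qquad T^u=\bigcup_{c:\ u\notin V_c}T_c .$$
Selecting cells row by row as in Construction 4.1, we describe $T$ and the $T^u$ by fixed Boolean combinations of a fixed number of polynomials. These polynomials are the parameters.

The formula $\Phi$ asserts that there are nonzero $f_{u,j}$, for $u\in V$ and $0\le j\le2$, such that at every ordering:

1. $f_{u,j}>0$ if $z_j>0$;
2. on $T$, the three sets $U_j=\{u\mid f_{u,j}<0\}$ are nonempty and their union is a simplex of $K$;
3. $f_{u,j}>0$ on $T^u$.

It does not depend on $\gamma$.

Suppose that $\gamma$ is contractible. Take $\kappa$ with $2\,\#V\cdot2^{r-\kappa}<1$ and the $\psi_u$ of Proposition 2.2, and put
$$f_{u,j}=1+2\,\#V\cdot z_j\psi_u .$$
Condition 1 is clear. On $T$ we have $1<|z_j|<|\tau|^r$, and at each point some $\psi_u$ is at least $1/\#V$. Hence at position $p$ we get $\emptyset\ne U_j\subset\Delta(p)$. This gives conditions 2 and 3.

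Conversely, take a solution, which we may assume polynomial, and consider its chambers. Apply condition 1 to the eight monomial orderings of a generic weight in a chamber $C$. It shows that the dominant term of $f_{u,j}$ has a positive coefficient, and that its exponent is congruent modulo $2$ either to $0$ or to the unit vector $e_j$.

Let $U_j(C)$ be the set of $u$ for which the second case occurs. It is the set $U_j$ at the monomial ordering which makes all three variables negative. By conditions 2 and 3, the $U_j(C)$ are nonempty, their union $V(C)$ is a simplex, and $V(C)\subset V_c$ whenever the interior of $C$ meets $c$. This gives hypothesis *b)* of Proposition 2.3.

Fix $p\in Q$. The group of Lemma 2.4 *a)* has rank at most $2$, so its image in $\mathbb F_2^3$ misses some $e_j$. For this $j$, the set $U_j(C)$ is the same for all chambers containing $p$. So the corresponding simplices $V(C)$ have a common vertex, and $N(p)$ has diameter at most $2$. By Proposition 2.3, $\gamma$ is contractible. □

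**Remark 6.2** *a)* The solutions constructed above have rational coefficients. Hence Theorem 6.1 also holds for the space of orderings of $\mathbb Q(z_0,z_1,z_2)$.

*b)* The number two in Theorem 3.2 cannot be lowered, by [AcAnBg]. We have not optimized the other constants. In particular we do not determine the least $k$ in Theorem 4.2, nor whether Theorem 6.1 holds with two variables. □
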